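\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROB}[THM]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
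\numberwithin{equation}{section}

\title{Pseudocharacters and the arity of conjugation invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected complex reductive group $G$, we consider the rings of conjugation invariants $\C[G^n]^G$ as a functor on free groups. The arity of $G$ is the least $k$ such that all these rings are generated by invariants of $k$ words. Equivalently, it is the number of arguments needed to determine a $G$-pseudocharacter in the sense of V.~Lafforgue, over an arbitrary $\C$-algebra.

We show that the arity is at most $36r$, where $r$ is the semisimple rank, and at most $r+O(\log r)$ when $G$ is simple. The latter bound is asymptotically optimal: the arity of $\SO_{2r}$ is exactly $r$, and that of a spin group of rank $r$ is at least $r-O(\log r)$.
\end{abstract}

\maketitle

\section{Introduction}

A pseudocharacter records a representation through the values of its conjugation invariants. For general linear groups the notion is due to Wiles \cite{Wi} and Taylor \cite{T}, and it involves a single function of one group element, the trace. V.~Lafforgue \cite{L} extended it to an arbitrary reductive group $G$ in his construction of Langlands parameters. His definition retains, for every $n$, the whole of the ring
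\[
B_n:=\C[G^n]^G
\]
of regular functions that are invariant under simultaneous conjugation.

These rings are linked by the substitution of words. If $w=(w_1,\dots,w_k)$ is a tuple in the free group $F_n$ and $f\in B_k$, then $f(w_1,\dots,w_k)$ belongs to $B_n$; we call such a function a \emph{$k$-ary invariant}. Thus $F_n\mapsto B_n$ is a functor from free groups to commutative algebras, and one can ask in which rank it is generated. The \emph{arity} $a(G)$ is the least $k\geq 1$ such that, for every $n$, the $k$-ary invariants generate $B_n$. Weidner \cite{We} proved that it is finite.

In this paper we address the quantitative question left by that result.

\begin{PROB}\label{prob}
Estimate $a(G)$. In particular, how fast can it grow with the rank of $G$?
\end{PROB}

By Procesi's theorems \cite{P}, the arity is one for $\GL_d$, $\SL_d$, $\Sp_{2m}$ and $\SO_{2m+1}$. For $\SO_{2m}$, one obtains generators by adjoining to the traces the polarized Pfaffian of $m$ words \cite{ATZ,S1}, so that $a(\SO_{2m})\leq m$. Sikora \cite{S2} showed that $a(\SO_{2m})\geq 2$ for $m\geq2$; see also Yu \cite{Y} for $\SO_4$. We know of no earlier lower bound that grows with the rank, and of no general upper bound that is linear in it.

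Our first result, proved as Theorems \ref{thm:so} and \ref{thm:spin}, shows that no argument of the Pfaffian can be spared.

\begin{THM}\label{THM:lower}
For $m\geq 2$, one has $a(\SO_{2m})=m$. For $m\geq 4$ and $N\in\{2m,2m+1\}$, one has
\[
a(\Spin_N)\geq m-\lceil\log_2 m\rceil-1 .
\]
\end{THM}

In particular, the arity is very sensitive to isogeny, since $a(\SO_{2m+1})=1$. The main result, Theorem \ref{thm:upper}, shows that these examples are essentially the worst possible.

\begin{THM}\label{THM:upper}
Let $G$ be a connected complex reductive group of semisimple rank $r\geq1$. Then $a(G)\leq 36r$. If the Lie algebra of $G$ is simple of classical type, then
\[
a(G)\leq r+6\log_2(2r+1)+1 .
\]
\end{THM}

Together these answer the question in Problem \ref{prob}: the largest arity of a simple group of rank $r$ is $r+O(\log r)$, and the largest arity of a reductive group of semisimple rank $r$ has exact order $r$. We do not determine $a(G)$ for every individual group. For example, we do not know the order of growth of $a(\mathrm{PGL}_d)$.

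The proofs are local on the character variety. Near a semisimple representation with centralizer $H$, an invariant is a power series on $\g^n$ that is fixed by $H$. Functoriality then supplies many more substitutions than are apparent, because words may be replaced by arbitrary elements of the Zariski closure of the free group in a group of jets. These include the exponentials of all Lie polynomials in the deformation variables. A small number of further arguments serves to cut the symmetry group down from $G$ to $H$, or close enough to $H$.

\subsection{Pseudocharacters}
The theorems have the following reformulation (see Corollary \ref{cor:pseudo}).

\begin{COR}\label{COR:pseudo}
A $G$-pseudocharacter of any group, with values in any commutative $\C$-algebra, is determined by its values on $36r$-tuples. For $G=\SO_{2m}$, its values on $m$-tuples suffice, but there are distinct pseudocharacters with values in $\C[\varepsilon]/(\varepsilon^2)$ that agree on all $(m-1)$-tuples.
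\end{COR}

The nilpotent coefficients are essential here. For a simple group, pseudocharacters of free groups with values in $\C$ are already distinguished by $O(\log r)$ arguments (Proposition \ref{prop:separate}).

\subsection{Other references}
\begin{enumerate}
\item
Larsen \cite{La} initiated the study of the groups for which conjugacy of homomorphisms can be tested on one element at a time; the connected compact ones were classified by Yu \cite{Y}. That problem concerns the separation of points, which is weaker than the generation of rings.
\item
The functorial description of pseudocharacters is taken from Weidner \cite{We}. Replacing a group by the Zariski closure of its image, and fixing a finite tuple with the same centralizer, are steps in Lafforgue's reconstruction of a representation from a pseudocharacter \cite{L}. Here the first step is applied to jets, and the second is made quantitative.
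\item
The special behaviour of type $D$ has a precedent in Wallach's observation \cite{Wa} that polarization does not produce all the diagonal invariants of the Weyl group of type $D_4$.
\item
Lemma \ref{lem:halving} is an elementary averaging argument, in the spirit of the estimates for fixed spaces in \cite{GM}.
\end{enumerate}

\medskip
\noindent
{\bf Organization of the paper:}
Part \ref{part:background} collects the invariant theory that is used. Part \ref{part:lower} proves the lower bounds. Part \ref{part:upper} proves the upper bound and deduces the statement on pseudocharacters; it is independent of Part \ref{part:lower}, except for that deduction.

\subsection{Notation and Conventions}
\begin{enumerate}
\item
$G$ is a connected reductive group over $\C$, with Lie algebra $\g$, derived group $G'$ and semisimple rank $r\geq1$.
\item
$\g'=\g_1\oplus\dots\oplus\g_c$ is the decomposition of the Lie algebra of $G'$ into simple ideals, and $r_i$ is the rank of $\g_i$.
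\item
$Z$ is the (finite) centre of $G'$, $z$ is its minimal number of generators, and $\ell:=\lfloor 2\log_2\dim\g'\rfloor+1$.
\item
Reductive subgroups need not be connected; $C_G(-)$ denotes a centralizer and $(-)^\circ$ an identity component.
\item
$F_n$ has basis $x_1,\dots,x_n$, and $\Hom(F_n,G)$ is identified with $G^n$.
\item
For power series on a vector space, $P\equiv_e P'$ means that $P-P'$ has no terms of degree less than $e$.
\end{enumerate}

\part{Background}\label{part:background}

This part fixes the definitions and derives two lemmas from standard invariant theory.

\section{The functor of conjugation invariants}

\begin{defn}
For $w\in F_n^k$, let $w^*\colon B_k\to B_n$ be the pullback along the word map $G^n\to G^k$. Let $B_n^{(k)}\subset B_n$ be the subalgebra generated by the images of all these maps. The arity $a(G)$ is the least $k\geq1$ such that $B_n^{(k)}=B_n$ for all $n$.
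\end{defn}

Clearly $B_n^{(k)}\subset B_n^{(k+1)}$. We use the following known results, in addition to the exactness of invariants under reductive groups and the finite generation of their rings of invariants.

\begin{thm}\label{thm:known}
\
\begin{enumerate}
\item\label{known:R}
{\rm(Richardson \cite{R})} The orbit of a point of $G^n$ is closed if and only if its coordinates generate a subgroup with reductive Zariski closure.
\item\label{known:V}
{\rm(Vinberg \cite{V})} For a faithful representation of $G$, the ring $B_n$ is a finite module over the subalgebra generated by the traces of words. In particular, it is finite over $B_n^{(1)}$.
\item\label{known:M}
{\rm(Mostow \cite{M})} The unipotent radical of a complex linear algebraic group has a reductive complement, and any two such complements are conjugate under the unipotent radical.
\end{enumerate}
\end{thm}

The maximal ideals of $B_n$ correspond to the closed orbits in $G^n$, and the stabilizer of a point with closed orbit is reductive. A reductive group has a Zariski dense maximal compact subgroup. By (\ref{known:R}), any tuple contained in a compact subgroup of $G$ has closed orbit.

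\begin{lem}\label{lem:jets}
Let $s\in G^u$ have closed orbit and centralizer $H$. For each $Q\in\C[\g^p]^H$ and each $e$, there exists $f\in B_{u+p}$ such that
\[
f(s,\exp Y_1,\dots,\exp Y_p)\equiv_e Q(Y_1,\dots,Y_p).
\]
\end{lem}

\begin{proof}
The subvariety $G\cdot s\times G^p\cong G/H\times G^p$ is closed in $G^{u+p}$. Hence restriction maps $B_{u+p}$ onto $\C[G/H\times G^p]^G=\C[G^p]^H$. Taylor expansion at the identity, in exponential coordinates and truncated below degree $e$, is an $H$-equivariant surjection from $\C[G^p]$. It remains surjective on $H$-invariants.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $k\geq1$. Suppose that:
\begin{enumerate}
\item
$B_n^{(k)}$ separates the closed orbits in $G^n$;
\item
for each $\rho\in G^n$ with closed orbit, each $f\in B_n$ and each $e$, there exists $f'\in B_n^{(k)}$ such that $f-f'$ vanishes to order at least $e$ at $\rho$.
\end{enumerate}
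Then $B_n^{(k)}=B_n$.
\end{lem}

\begin{proof}
Write $A=B_n^{(k)}$. Let $I\subset\C[G^n]$ be the ideal of the closed orbit of $\rho$, and let $\m=I^G$. An invariant that vanishes to order $e$ at $\rho$ does so at every point of the orbit. The orbit is smooth, so such an invariant lies in $(I^e)^G$.

The graded algebra $\bigoplus_{j\geq0}(I^j)^G$ is finitely generated. If $e$ exceeds the degrees of a set of homogeneous generators, then $(I^e)^G\subset\m^2$. The second hypothesis therefore shows that $A\to B_n/\m^2$ is surjective.

By Theorem \ref{thm:known}(\ref{known:V}), $B_n$ is finite over $A$. Let $\mathfrak n$ be a maximal ideal of $A$. By the first hypothesis, exactly one maximal ideal $\m$ lies over it, so $B_n/\mathfrak nB_n$ is a local Artinian ring. The surjectivity above gives $\m=\mathfrak nB_n+\m^2$, whence $\m=\mathfrak nB_n$. Thus $B_n=A+\mathfrak nB_n$ for every $\mathfrak n$, and Nakayama's lemma applies to the $A$-module $B_n/A$.
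\end{proof}

\part{Lower bounds}\label{part:lower}

In this part we construct tangent vectors to character varieties that are invisible to all invariants of few words. Only representations with values in a maximal torus are needed.

\section{An alternating derivation}

\subsection{The general construction}
Let $T\subset G$ be a maximal torus, and let $S\subset T$ be a finite subgroup whose centralizer $H$ normalizes $T$. Suppose that $H$ acts diagonally on a basis $\tau_1,\dots,\tau_m$ of the Lie algebra of $T$, with characters $\epsilon_1,\dots,\epsilon_m$.

\begin{defn}
A non-empty subset $J\subset\{1,\dots,m\}$ is a \emph{circuit} if $\prod_{i\in J}\epsilon_i=1$ and no proper non-empty subset of $J$ has this property.
\end{defn}

\begin{prop}\label{prop:circuit}
Let $J$ be a circuit of size $p\geq2$. For some $n$, there are a point $\rho\in T^n$ and a non-zero derivation $B_n\to\C$ at $\rho$ that vanishes on $B_n^{(p-1)}$. In particular, $a(G)\geq p$.
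\end{prop}

\begin{proof}
Renumber so that $J=\{1,\dots,p\}$. Choose generators $s=(s_1,\dots,s_u)$ of $S$, and put $n=u+p$ and $\rho=(s,1,\dots,1)$. Let $M=H_1(F_n;\C)$. For $\lambda=(\lambda_1,\dots,\lambda_p)\in(M^*)^p$, define $\rho_\lambda\colon F_n\to T$ by
\[
\rho_\lambda(x)=\rho(x)\exp\Big(\sum_{i=1}^p\lambda_i(x)\tau_i\Big).
\]
For $f\in B_n$, let $L(f)\in M^{\otimes p}$ be the term of the Taylor series of $f(\rho_\lambda)$ that is linear in each $\lambda_i$.

Conjugation by $h\in H$ multiplies $\lambda_i$ by $\epsilon_i(h)$. Let $I$ be a proper non-empty subset of $J$. Since $J$ is a circuit, the Taylor series has no term that is linear in the $\lambda_i$ for $i\in I$ and independent of the others. It follows that
\[
L(ff')=f(\rho)L(f')+f'(\rho)L(f).
\]
Hence the image $D(f)$ of $L(f)$ in $\Lambda^pM$ defines a derivation at $\rho$.

Suppose that $f=w^*f'$ with $w\in F_n^{p-1}$, and let $W\subset M$ be spanned by the classes of the words $w_j$. Then $f(\rho_\lambda)$ depends only on the restrictions of the $\lambda_i$ to $W$, so $L(f)\in W^{\otimes p}$. As $\dim W<p$, we have $D(f)=0$. Thus $D$ vanishes on $B_n^{(p-1)}$.

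It remains to see that $D\neq0$. Let $\theta_1,\dots,\theta_m$ be the basis dual to the $\tau_i$, extended to $\g$ by zero on the root spaces. The polynomial
\[
Q(Y_1,\dots,Y_p)=\det\big(\theta_i(Y_j)\big)_{1\leq i,j\leq p}
\]
is $H$-invariant, because $\epsilon_1\cdots\epsilon_p=1$. Choose $f\in B_n$ as in Lemma \ref{lem:jets}, with $e=p+1$. When the $\lambda_i$ vanish on $x_1,\dots,x_u$, the form $L(f)$ takes the value $\det(\lambda_i(x_{u+j}))$. So the coefficient of $x_{u+1}\wedge\dots\wedge x_{u+p}$ in $D(f)$ is $p!$. This coefficient is the required derivation.
\end{proof}

\subsection{Orthogonal and spin groups}
For $N\in\{2m,2m+1\}$, decompose $\C^N$ orthogonally into non-degenerate planes $P_1,\dots,P_m$ and, if $N$ is odd, a line. We use the maximal torus $\prod_i\SO(P_i)$ of $\SO_N$, and its preimage in $\Spin_N$. Take $\tau_i$ to span $\mathfrak{so}(P_i)$. An element $g$ that preserves each plane multiplies $\tau_i$ by $\det(g|_{P_i})$.

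\begin{thm}\label{thm:so}
For $m\geq2$, one has $a(\SO_{2m})=m$.
\end{thm}

\begin{proof}
The ring $B_n$ is generated by the traces of words and by the values of the polarized Pfaffian on $m$-tuples $(w_1-w_1^{-1},\dots,w_m-w_m^{-1})$; see \cite{ATZ,S1}. Thus $a(\SO_{2m})\leq m$.

Take $S=\prod_i\{\pm1_{P_i}\}$. Its centralizer is $H=\SO_{2m}\cap\prod_i\OO(P_i)$, and the image of $(\epsilon_1,\dots,\epsilon_m)$ consists of all sign vectors with product one. So $\{1,\dots,m\}$ is a circuit, and Proposition \ref{prop:circuit} applies.
\end{proof}

\begin{thm}\label{thm:spin}
For $m\geq4$ and $N\in\{2m,2m+1\}$, one has $a(\Spin_N)\geq m-\lceil\log_2m\rceil-1$.
\end{thm}

\begin{proof}
Put $t=\lceil\log_2m\rceil\geq2$; we may suppose that $m-t-1\geq2$. Let $E$ be an $\mathbb F_2$-vector space with basis $\alpha_0,\dots,\alpha_t$. Set $v_i=\alpha_i$ for $1\leq i\leq t$ and $v_{t+1}=\alpha_1+\alpha_2$. For $i\in J:=\{t+2,\dots,m\}$, choose distinct vectors
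\[
v_i\in\alpha_0+\langle\alpha_1,\dots,\alpha_t\rangle .
\]
Let $\overline S\subset\SO_N$ be the image of $E^*$, where $x\in E^*$ acts on $P_i$ by $(-1)^{x(v_i)}$ and acts trivially on the line, if there is one. Let $S\subset\Spin_N$ be its preimage.

The $v_i$ are distinct and non-zero, so the centralizer of $\overline S$ consists of the elements $g\in\SO_N$ preserving each plane. For such a $g$, define $\eta\in\mathbb F_2^m$ by $\det(g|_{P_i})=(-1)^{\eta_i}$. Every $\eta$ of even weight occurs.

Let $b_i$ be the Clifford product of an orthonormal basis of $P_i$. The elements of $S$ are the products $\pm\prod_{x(v_i)=1}b_i$, for $x\in E^*$, and a lift of $g$ conjugates $b_i$ to $(-1)^{\eta_i}b_i$. Therefore the lift belongs to $H=C_G(S)$ if and only if
\begin{equation}\label{eq:code}
\sum_i\eta_iv_i=0 .
\end{equation}

The coefficient of $\alpha_0$ in (\ref{eq:code}) shows that $\prod_{i\in J}\epsilon_i=1$ on $H$. Now let $i\neq j$ belong to $J$. Since $v_i+v_j$ is a combination of $v_1,\dots,v_t$, there is a solution of (\ref{eq:code}) whose support meets $J$ exactly in $\{i,j\}$. Adding the solution with support $\{1,2,t+1\}$ if necessary, we can make its weight even. Hence no proper non-empty subset of $J$ has trivial product. So $J$ is a circuit of size $m-t-1$.
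\end{proof}

\part{The upper bound}\label{part:upper}

This part verifies the two hypotheses of Lemma \ref{lem:criterion}. Section \ref{sec:pin} shows that centralizers are controlled by short tuples, and deduces the first hypothesis. Section \ref{sec:lie} describes the polynomial invariants of a centralizer in terms of Lie polynomials. Section \ref{sec:jets} converts this description into the second hypothesis.

\section{Detecting centralizers}\label{sec:pin}

Throughout this section, $K$ is a compact Lie group and homomorphisms from $K$ are continuous.

\begin{lem}\label{lem:halving}
Let $W\neq0$ be a finite-dimensional complex representation of $K$. There are $\lfloor\log_2\dim W\rfloor+1$ elements of $K$ whose common fixed space is $W^K$.
\end{lem}

\begin{proof}
We may assume that $W$ is unitary and that $W^K=0$. Write $\pi_U$ for the orthogonal projection onto a subspace $U$. For $s\in K$, the spectral theorem gives $\pi_{W^s}\leq\frac14(2+s+s^{-1})$. Therefore
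\[
\dim(U\cap W^s)\leq\tr(\pi_U\pi_{W^s})\leq\tfrac14\tr\big(\pi_U(2+s+s^{-1})\big).
\]
The Haar average of the right hand side is $\frac12\dim U$. So some $s$ satisfies $\dim(U\cap W^s)\leq\frac12\dim U$. Start from $U=W$ and iterate.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\xi$ be a character of the finite abelian group $\Hom(K,Z)$. There exist $t_1,\dots,t_z\in K$ such that $\xi(\chi)$ depends only on $\chi(t_1),\dots,\chi(t_z)$.
\end{lem}

\begin{proof}
Let $\overline K$ be the abelianization of $K/K^\circ$. An embedding $Z\subset(\C^\times)^z$ embeds $\Hom(K,Z)$ in $\Hom(\overline K,\C^\times)^z$. Extend $\xi$ to the latter group. By duality, the extension is a product of evaluations, one on each factor.
\end{proof}

\begin{nota}\label{nota:N}
For a homomorphism $\phi\colon K\to G$, let $N_\phi$ be the group of those $g\in G$ for which $\Ad(g)$ commutes with $\Ad\phi(K)$. For $g\in N_\phi$, put
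\[
\chi_g(s)=g\phi(s)g^{-1}\phi(s)^{-1}.
\]
This element is central and lies in $G'$, so it belongs to $Z$. The assignment $g\mapsto\chi_g$ is a homomorphism $N_\phi\to\Hom(K,Z)$ with kernel $C_G(\phi(K))$.
\end{nota}

Applying Lemma \ref{lem:halving} to $W=\End(\g')$ gives $s_1,\dots,s_\ell\in K$ such that
\begin{equation}\label{eq:pin}
C_G(\phi(s_1),\dots,\phi(s_\ell))\subset N_\phi .
\end{equation}

\begin{prop}\label{prop:separate}
The $(\ell+z)$-ary invariants separate the closed orbits in $G^n$.
\end{prop}

\begin{proof}
Suppose that $\rho,\rho'\in G^n$ have closed orbits and the same $(\ell+z)$-ary invariants. Let $S\subset G\times G$ be the Zariski closure of $(\rho,\rho')(F_n)$. Both of its projections have reductive image, so $S$ is reductive. Let $K\subset S$ be a maximal compact subgroup, with projections $\phi,\psi\colon K\to G$. It suffices to prove that $\phi$ and $\psi$ are conjugate.

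By Zariski density, $f(\phi(s))=f(\psi(s))$ for all $f\in B_{\ell+z}$ and $s\in K^{\ell+z}$. Both tuples have closed orbit, so they are conjugate. In particular, $\phi$ and $\psi$ agree modulo $G'$.

Apply Lemma \ref{lem:halving} to $\End(\g')$, with $s\in K$ acting by $L\mapsto\Ad\psi(s)\circ L\circ\Ad\phi(s)^{-1}$. This gives $s_1,\dots,s_\ell$. After conjugating $\psi$, we may assume that $\phi(s_i)=\psi(s_i)$ for all $i$. The identity of $\g'$ is then fixed by the $s_i$, hence by $K$. Thus $\Ad\phi=\Ad\psi$, and so $\psi=\chi\phi$ for some $\chi\in\Hom(K,Z)$. Moreover, these $s_i$ satisfy (\ref{eq:pin}).

Assume that $\phi$ and $\psi$ are not conjugate. Then $\chi$ lies outside the subgroup $\{\chi_g\mid g\in N_\phi\}$. Choose a character $\xi$ of $\Hom(K,Z)$ that is trivial on this subgroup but not on $\chi$, and take $t_1,\dots,t_z$ as in Lemma \ref{lem:dual}. Some $g\in G$ conjugates $\phi$ to $\psi$ on the tuple $(s_1,\dots,s_\ell,t_1,\dots,t_z)$. By (\ref{eq:pin}), $g\in N_\phi$. Since $\chi_g(t_j)=\chi(t_j)$ for each $j$, we get $\xi(\chi)=\xi(\chi_g)=1$, a contradiction.
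\end{proof}

\section{Invariants of centralizers and Lie polynomials}\label{sec:lie}

Fix a reductive subgroup $S\subset G$, its centralizer $H$, and integers $n,e\geq1$.

\begin{nota}
Let $X_1,\dots,X_n\colon\g^n\to\g$ be the projections. Let $\LL$ be the smallest Lie algebra of polynomial maps $\g^n\to\g$ that contains the $X_j$ and is stable under composition with $\Ad(s)$ for $s\in S$. Define $\LL_i$ in the same way, using $\g_i$ in place of $\g$.
\end{nota}

The elements of $\LL$ are $H$-equivariant and have no constant term. Every element of $\LL_i$ is the $\g_i$-component of an element of $\LL$.

\begin{nota}
Put $\nu=\nu_1+\dots+\nu_c$, where
\[
\nu_i=
\begin{cases}
r_i+1 & \text{if $\g_i$ has type $A$,}\\
r_i+\lfloor2\log_2(2r_i+1)\rfloor & \text{if $\g_i$ has type $B$, $C$ or $D$,}\\
\dim\g_i & \text{if $\g_i$ is exceptional.}
\end{cases}
\]
\end{nota}

The purpose of this section is to prove the following.

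\begin{prop}\label{prop:lie}
Every $P\in\C[\g^n]^H$ is congruent under $\equiv_e$ to a polynomial in functions of the form $Q(Y_1,\dots,Y_\nu)$, with $Q\in\C[\g^\nu]^H$ and $Y_1,\dots,Y_\nu\in\LL$.
\end{prop}

Let $N_i$ denote the centralizer of the image of $S$ in the adjoint group of $\g_i$. We first treat each simple factor separately.

\subsection{The classical factors}
Suppose that $\g_i$ is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. Take the preimage $\widehat S$ of the image of $S$ in $\GL(V)$, $\Sp(V)$ or $\SO(V)$ respectively. It is a reductive group; let $E\subset\End(V)$ be its linear span. Let $\mathcal A$ be the algebra of polynomial maps $\g_i^n\to\End(V)$ generated by $E$ and the projections $X_j$.

\begin{lem}\label{lem:span}
Modulo $\equiv_e$, the algebra $\mathcal A$ is spanned by the elements $s\exp Y$, with $s\in\widehat S$ and $Y\in\LL_i$.
\end{lem}

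\begin{proof}
By the Baker--Campbell--Hausdorff formula, these elements form a group modulo $\equiv_e$. Their span is therefore an algebra. It contains $E$, and it contains $X_j$, which is the coefficient of $t$ in the truncation of $\exp(tX_j)$.
\end{proof}

\begin{lem}\label{lem:fft}
The $N_i^\circ$-invariant polynomials on $\g_i^n$ are spanned by functions
\begin{equation}\label{eq:fft}
\Phi(a_1,\dots,a_p)\,\tr(b_1)\cdots\tr(b_q),
\end{equation}
where $a_j,b_j\in\mathcal A$, the form $\Phi$ on $\End(V)^p$ is multilinear, and $p\leq r_i$. In type $A$ one can take $p=0$.
\end{lem}

\begin{proof}
Let $\widehat H$ be the centralizer of $\widehat S$ in $\GL(V)$, $\Sp(V)$ or $\OO(V)$ respectively. Comparing Lie algebras shows that $\widehat H^\circ$ maps onto $N_i^\circ$. Invariants extend from $\g_i^n$ to $\End(V)^n$. By polarization, it suffices to describe the multilinear $\widehat H^\circ$-invariants of several endomorphisms of $V$, and then to restrict them to $\g_i$.

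Write $V=\bigoplus_\alpha\sigma_\alpha\otimes M_\alpha$, where the $\sigma_\alpha$ are distinct irreducible $\widehat S$-modules. We apply the first fundamental theorems for the classical groups \cite{GW} to the spaces $M_\alpha$.

In type $A$, $\widehat H=\prod_\alpha\GL(M_\alpha)$. The multilinear invariants of vectors and covectors in $V$ are spanned by products of pairings $\langle v^*,yv\rangle$ with $y\in E$. Since $\End(V)=V\otimes V^*$, this gives products of traces.

In the other types, $\widehat H$ is a product. It has a factor $\GL(M_\alpha)$ for each pair of distinct, mutually dual modules $\sigma_\alpha$, and a factor $\OO(M_\alpha)$ or $\Sp(M_\alpha)$ for each self-dual one. The $M_\alpha$ are irreducible and pairwise non-isomorphic under $\widehat H$, so $\End_{\widehat H}(V)=E$. Thus the $\widehat H$-invariant bilinear forms on $V$ are the forms $(v,yv')$ with $y\in E$.

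For each factor of $\widehat H^\circ$, the multilinear invariants are spanned by products of pairings and, in the case of $\SO(M_\alpha)$, at most one determinant. The components in the spaces $\sigma_\alpha$ are unconstrained. Consequently, the multilinear $\widehat H^\circ$-invariants of vectors in $V$ are spanned by products of forms $(v,yv')$ with one further multilinear form $\Delta$, which collects the determinants. It has at most $\sum_\alpha\dim M_\alpha\leq\dim V$ arguments.

Now identify $\End(V)$ with $V\otimes V$. The endomorphisms and the bilinear forms link up into closed chains, which give traces, and open chains, which have both ends among the arguments of $\Delta$. There are at most $\lfloor\dim V/2\rfloor=r_i$ open chains. Traversing a link backwards replaces it by its adjoint, up to sign. The adjoint preserves $E$ and acts by $-1$ on $\g_i$, so every chain gives an element of $\mathcal A$.
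\end{proof}

\subsection{Bounding the number of Lie polynomials}

\begin{lem}\label{lem:factor}
For each $i$, every $N_i^\circ$-invariant polynomial on $\g_i^n$ is congruent under $\equiv_e$ to a sum of terms
\[
C\cdot Q(Y_1,\dots,Y_{\nu_i}),\qquad Q\in\C[\g_i^{\nu_i}],\quad Y_j\in\LL_i .
\]
Here $C$ is a (possibly empty) product of functions $Q'(Y'_1,\dots,Y'_{\nu_i})$, where $Y'_j\in\LL_i$ and $Q'$ is $N_i$-invariant.
\end{lem}

\begin{proof}
Suppose first that $\g_i$ is exceptional. Weyl's polarization theorem \cite{GW} states that, for $n\geq\dim\g_i$, the $\GL_n$-module $\C[\g_i^n]$ is generated by the polynomials in the first $\dim\g_i$ variables. We can therefore take $C=1$, with the $Y_j$ linear combinations of the projections. For smaller $n$ there is nothing to prove.

In type $A$, put $d=\dim V=r_i+1$. The fundamental trace identity \cite{P}, obtained by antisymmetrizing $d+1$ tensor factors, expresses a product of $d+1$ traces as a combination of products of at most $d$ traces. So we can take $q\leq d$ in (\ref{eq:fft}). Expanding the $b_j$ by Lemma \ref{lem:span} gives the result, with $C=1$.

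In the remaining types, expand all of the $a_j$ and $b_j$ in (\ref{eq:fft}) by Lemma \ref{lem:span}. This reduces us to the functions
\[
\prod_{j=1}^q\tr(s_j\exp Y_j)\cdot\Phi(s'_1\exp Y'_1,\dots,s'_p\exp Y'_p).
\]
The group $N_i$ acts on $\End(V)$ by conjugation. Each $s\in\widehat S$ is an eigenvector, with a character $\vartheta_s\colon N_i\to\{\pm1\}$. These characters form an elementary abelian $2$-group. Its order is at most $\dim\End(V)\leq(2r_i+1)^2$, so its rank is at most
\[
\kappa:=\lfloor2\log_2(2r_i+1)\rfloor .
\]
The function $Y\mapsto\tr(s\exp Y)$ transforms under $N_i$ by $\vartheta_s$. Hence, among any $\kappa+1$ of the traces above, some non-empty subproduct is $N_i$-invariant. It involves at most $\kappa+1\leq\nu_i$ Lie polynomials, and we move it into $C$. Repeat until at most $\kappa$ traces remain. What is left involves at most $\kappa+p\leq\nu_i$ Lie polynomials.
\end{proof}

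\begin{proof}[Proof of Proposition \ref{prop:lie}]
Let $\mathfrak z$ be the centre of $\g$. The Lie algebra of $H$ is $\mathfrak z\oplus\bigoplus_i\g_i^S$, so $\Ad(H)$ contains $\prod_iN_i^\circ$ and is contained in $\prod_iN_i$. In particular,
\[
P\in\C[\mathfrak z^n]\otimes\bigotimes_i\C[\g_i^n]^{N_i^\circ}.
\]
The first factor is generated by invariant linear functions of a single $X_j$. Apply Lemma \ref{lem:factor} to the other factors and multiply. We find that $P$ is congruent to a sum of terms $C\cdot Q(Y_1,\dots,Y_\nu)$. Here $C$ is a product of functions of the required form and $Y_j\in\LL$, but $Q$ need not be invariant.

Finally, apply the Reynolds operator of $H$. It preserves degrees, fixes $P$, and commutes with multiplication by $C$. Since the $Y_j$ are equivariant, it replaces each $Q$ by an invariant polynomial.
\end{proof}

\section{From Lie polynomials to words}\label{sec:jets}

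\subsection{Approximation at a closed orbit}

\begin{prop}\label{prop:local}
Let $k=\nu+\ell+z$, and let $\rho\in G^n$ have closed orbit. For every $f\in B_n$ and $e\geq1$, there exists $f'\in B_n^{(k)}$ such that $f-f'$ vanishes to order at least $e$ at $\rho$.
\end{prop}

\begin{proof}
Let $S$ be the Zariski closure of $\rho(F_n)$, which is reductive. Let $H=C_G(S)$, and let $K\subset S$ be a maximal compact subgroup. Let $R$ be the quotient of $\C[\g^n]$ by the terms of degree at least $e$, with maximal ideal $R_+$. The group $G(R)$ is a complex linear algebraic group, of the form $G_+\rtimes G$ with $G_+=\exp(\g\otimes R_+)$ unipotent. Define
\[
\rho_R\colon F_n\to G(R),\qquad\rho_R(x_j)=\exp(X_j)\rho(x_j).
\]
Evaluation at $\rho_R$ sends an invariant to its truncated Taylor series at $\rho$. Write $A\subset R$ for the image of $B_n^{(k)}$. We must prove that $f(\rho_R)\in A$.

\smallskip
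\emph{Step 1: passing to the Zariski closure.}
Let $\Gamma$ be the Zariski closure of $\rho_R(F_n)$ in $G(R)$. It is an extension of $S$ by the unipotent group $\Gamma\cap G_+$. By Theorem \ref{thm:known}(\ref{known:M}), it contains a complement to this group. That complement is conjugate under $G_+$ to the constant subgroup $S$, as both are complements to $G_+$ in $G_+\rtimes S$. So, for some $u\in G_+$,
\[
\Gamma':=u\Gamma u^{-1}=\exp(\mathfrak u)\rtimes S,
\]
where $\mathfrak u\subset\g\otimes R_+$ is a complex Lie subalgebra that is stable under $\Ad(S)$.

For $h\in B_k$, the map $G(R)^k\to R$ defined by $h$ is regular and invariant under conjugation. It sends $\rho_R(F_n)^k$ into the linear subspace $A$. By density,
\begin{equation}\label{eq:closure}
h(\gamma_1,\dots,\gamma_k)\in A\qquad\text{for all }h\in B_k\text{ and }\gamma_1,\dots,\gamma_k\in\Gamma'.
\end{equation}

\smallskip
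\emph{Step 2: if $Q\in\C[\g^\nu]^H$ and $y_1,\dots,y_\nu\in\mathfrak u$, then $Q(y_1,\dots,y_\nu)\in A$.}
Use Notation \ref{nota:N} for the inclusion $\phi\colon K\to G$. The quotient $N_\phi/H$ embeds in $\Hom(K,Z)$ and acts on $\C[\g^\nu]^H$. By linearity, we may assume that $Q$ is an eigenvector for this action. Extend its character to a character $\xi$ of $\Hom(K,Z)$.

Choose $s_1,\dots,s_\ell$ satisfying (\ref{eq:pin}), and $t_1,\dots,t_z$ as in Lemma \ref{lem:dual}. Let $s\in K^{\ell+z}$ be the combined tuple; it has closed orbit. If $g$ centralizes $s$, then $g\in N_\phi$ and $\chi_g(t_j)=1$ for all $j$, so that $\xi(\chi_g)=1$. Hence $Q$ is invariant under $C_G(s)$.

Lemma \ref{lem:jets} now gives $h\in B_k$ whose Taylor series along $(s,\exp Y_1,\dots,\exp Y_\nu)$ agrees with $Q$ below degree $e$. Since $R_+^e=0$, we obtain
\[
Q(y_1,\dots,y_\nu)=h(s,\exp y_1,\dots,\exp y_\nu).
\]
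All of the arguments on the right lie in $\Gamma'$, so (\ref{eq:closure}) applies.

\smallskip
\emph{Step 3: conclusion.}
Write $u\rho_R(x_j)u^{-1}=\exp(X'_j)\rho(x_j)$, where $X'_j\in\mathfrak u$. Let $P\in\C[\g^n]$ be the truncated Taylor series of $f$ at $\rho$; it is $H$-invariant. Since $f$ is invariant under conjugation,
\[
f(\rho_R)=f(u\rho_Ru^{-1})=P(X'_1,\dots,X'_n).
\]
Substitute the $X'_j$ into the congruence given by Proposition \ref{prop:lie}. It becomes an equality in $R$, and every element of $\LL$ takes a value in $\mathfrak u$. So $f(\rho_R)$ is a polynomial in elements of the kind treated in Step 2, and it belongs to the algebra $A$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:upper}
One has $a(G)\leq\nu+\ell+z$. In particular, $a(G)\leq36r$ and, if $\g$ is simple of classical type, $a(G)\leq r+6\log_2(2r+1)+1$.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:criterion}, by Propositions \ref{prop:separate} and \ref{prop:local}.

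Let $z_i\leq2$ be the minimal number of generators of the centre of the simply connected group with Lie algebra $\g_i$. Then $z\leq\sum_iz_i$. By inspection, $\nu_i+z_i\leq31r_i$, with equality for $E_8$. Moreover $\dim\g'\leq4r^2$, so that $\ell\leq4\log_2r+5\leq5r$. This gives the bound $36r$.

If $\g$ is simple and classical, then $\dim\g\leq r(2r+1)\leq\frac12(2r+1)^2$. Hence $\ell\leq4\log_2(2r+1)-1$. Since $\nu\leq r+2\log_2(2r+1)$ and $z\leq2$, the last bound follows.
\end{proof}

\begin{rem}
By reductivity, for a group $\Pi$ generated by $n$ elements, the ring of invariant functions on the scheme $\Hom(\Pi,G)$ is a quotient of $B_n$. So the upper bounds hold for the character varieties of all finitely generated groups.
\end{rem}

\subsection{Application to pseudocharacters}
Let $\Pi$ be a group and $\Lambda$ a commutative $\C$-algebra. A \emph{$G$-pseudocharacter} of $\Pi$ with values in $\Lambda$ is a family of algebra maps $\Theta_\gamma\colon B_n\to\Lambda$, for $n\geq1$ and $\gamma\in\Pi^n$, such that $\Theta_\gamma\circ w^*=\Theta_{w(\gamma)}$ for every tuple of words $w$.

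\begin{cor}\label{cor:pseudo}
A $G$-pseudocharacter is determined by the maps $\Theta_\gamma$ with $\gamma\in\Pi^{a(G)}$, where $a(G)\leq 36r$ and $a(\SO_{2m})=m$. For $G=\SO_{2m}$ with $m\geq2$, some free group has two distinct pseudocharacters with values in $\C[\varepsilon]/(\varepsilon^2)$ that agree on all $(m-1)$-tuples.
\end{cor}

\begin{proof}
The compatibility condition determines each $\Theta_\gamma$ on $B_n^{(a(G))}=B_n$. The values of the arity are given by Theorems \ref{thm:upper} and \ref{thm:so}.

For the second statement, an algebra map $\Theta\colon B_n\to\Lambda$ defines a pseudocharacter of $F_n$ by $\Theta_w=\Theta\circ w^*$. Let $\delta$ be the derivation at $\rho$ given by Proposition \ref{prop:circuit}, for the circuit used in Theorem \ref{thm:so}. The maps $f\mapsto f(\rho)$ and $f\mapsto f(\rho)+\varepsilon\delta(f)$ are distinct, and they agree on $B_n^{(m-1)}$.
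\end{proof}

\begin{rem}
Lafforgue states the compatibility condition only for positive words. This does not affect the bounds. Words enter the proof of Theorem \ref{thm:upper} in two places. One is Zariski density, and a submonoid of an algebraic group has the same Zariski closure as the group that it generates. The other is Theorem \ref{thm:known}(\ref{known:V}), for which we can embed $G$ in a special linear group and eliminate inverses by the Cayley--Hamilton theorem. The same elimination applies to the generators used in Theorem \ref{thm:so}.
\end{rem}

\end{document}
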